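\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\SL{\mathrm{SL}_2(\C)}
\newcommand\Ascr{\mathscr{A}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\wt{\widetilde}

\begin{document}

\begin{center}
{\bf\Large An elementary proof of the approximation theorem\\[2pt]
for null curves in the special linear group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
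Alarc\'on and Hidalgo proved a Runge--Mergelyan--Mittag-Leffler theorem for holomorphic null curves in $\SL$, with jet interpolation and with injective, almost proper, or proper approximants. We give a short proof of the full theorem from classical function theory on open Riemann surfaces, without the approximation theory of null curves in $\C^3$. A single deformation, which leaves one matrix entry unchanged, corrects the periods, removes the double points, and pushes the boundary to infinity.

\smallskip
\noindent{\bf Keywords}\hspace*{0.1cm}
Holomorphic null curve, special linear group, Riemann surface, Mergelyan approximation, proper embedding.

\smallskip
\noindent{\bf Mathematics Subject Classification (2020)}\hspace*{0.1cm}
32E30, 32H02, 53A10.
}
\end{quote}

\section{Introduction}\label{sec:intro}

\noindent
Let $M$ be a connected open Riemann surface. A \emph{holomorphic null curve} in $\SL$ is a holomorphic immersion $M\to\SL\subset\C^4$ whose derivative is a singular matrix at every point. Bryant \cite{Bryant} showed that these curves project to surfaces of constant mean curvature one in hyperbolic space $\mathbb H^3=\SL/\mathrm{SU}_2$.

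Alarc\'on and Hidalgo \cite[Theorem 3.1]{AH} proved a general approximation and interpolation theorem for such curves. Our purpose is to derive it directly from classical facts about holomorphic functions. The full statement is Theorem \ref{th:main} below; the following special case conveys its content.

\begin{theorem}[Alarc\'on--Hidalgo]\label{th:sample}
Let $K\subset M$ be a Runge compact set and $\Lambda,E\subset K$ disjoint finite sets. Let $F$ be a meromorphic map near $K$, with polar set $E$, which is a holomorphic null curve in $\SL$ off $E$ and is injective on $\Lambda$. Then there are proper holomorphic null embeddings $\wt F:M\setminus E\to\SL$ such that $\wt F-F$ is holomorphic and arbitrarily small on $K$ and vanishes to any given order on $\Lambda\cup E$.
\end{theorem}

As the projection to $\mathbb H^3$ is proper, they obtained the following answer to a question of Alarc\'on and Forstneri\v c \cite[Problem 1]{AF15}.

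\begin{corollary}
Each open Riemann surface can be properly embedded in $\SL$ as a holomorphic null curve, and properly and conformally immersed in $\mathbb H^3$ with mean curvature one.
\end{corollary}

The proof in \cite{AH} moves the problem to $\C^3$ by a transformation of Mart\'in, Umehara, and Yamada \cite{MUY}. There it uses extensions of three theorems on meromorphic null curves: an approximation theorem \cite[Theorem 3.1]{AL22}, a general position theorem \cite[Theorem 4.1]{AV}, and a theorem with a fixed component \cite[Theorem 6.1]{AV}. It also needs a lemma on connecting null arcs \cite[Lemma 3.3]{AC}, and a further construction with sprays on the null quadric to control the zeros of the third coordinate.

We use none of these results. Up to a linear change, the transformation in \cite{MUY} amounts to writing
\begin{equation}\label{eq:coord}
F=[a,x,y]:=\begin{pmatrix} a& ax\\ ay& axy+1/a\end{pmatrix},
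\end{equation}
and then nullity reads $dx\,dy=-(d(1/a))^2$. This equation is invariant under
\begin{equation}\label{eq:LR}
(a,\,dx,\,dy)\longmapsto (a,\,e^h dx,\,e^{-h}dy),\qquad h\in\Oscr(M).
\end{equation}
Our method is to choose $a$ first, as a function on all of $M$, and to solve every period problem by \eqref{eq:LR}. Since $a$ does not move, its zeros and poles need no further control. The same deformation removes all double points at once, including those on $\{a=0\}$. For properness we extend the curve along its own tangent lines and cut the handles of the surface crosswise. Thus we need neither connecting null arcs nor a separate properness argument for changes of topology.

Several of the ingredients are known. For constant $h$, \eqref{eq:LR} is the L\'opez--Ros deformation \cite{LR}. Variable multipliers serve to prescribe a coordinate of a minimal surface in \cite{AFL,AL12}, and multiplicative sprays appear in \cite{AL22}. Adjusting periods with factors $e^h$ goes back to Gunning and Narasimhan \cite{GN}. Our Lemma \ref{lem:entry} is a version of \cite[Lemma 6.1]{AH}, which is deduced there from \cite{AV} and used only for properness; here it is proved directly and also yields the approximation. The general position argument follows the pattern of \cite{AF14}. In the properness argument, the subdivision of the boundary and the two successive deformations are due to Alarc\'on and L\'opez \cite{AL12}, and the push by a unipotent matrix is from \cite[Claim 6.3]{AH}. We also keep the reduction of the theorem to three lemmas from \cite{AH}.

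\subsubsection*{Organization of the paper}
Section \ref{sec:prelim} lists the classical facts that we use and states the three key lemmas. Section \ref{sec:main} deduces the main theorem from them. They are proved in Sections \ref{sec:approx}--\ref{sec:proper}, except for the auxiliary Lemma \ref{lem:entry}, whose proof is in Section \ref{sec:entry}.

\section{Preliminaries and key lemmas}\label{sec:prelim}

\subsection{Preliminaries and notation}
Fix a holomorphic $1$-form $\theta$ without zeros on $M$ and write $u'=du/\theta$. For a matrix $z$, let $|z|$ be the largest modulus of its entries; thus $|z|>1/2$ on $\SL$. A map into $\SL$ is \emph{flat} if its image lies in an affine complex line of $\C^4$.

A \emph{hole} of a closed subset of $M$ is a relatively compact component of its complement, and a compact set is \emph{Runge} if it has no holes. \emph{Compact domains} are smoothly bounded and may be disconnected. Every Runge compact set has a basis of neighborhoods consisting of Runge compact domains, and $M$ is exhausted by connected ones.

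\begin{definition}
A compact set $S=K\cup\Gamma$ is \emph{admissible} if $K$ is a compact domain and $\Gamma$ is a finite union of disjoint smooth Jordan arcs and closed Jordan curves, which meet $K$ at most at endpoints of the arcs, and there transversely. Either part may be empty. We put $bS=S\setminus\mathring K$.
\end{definition}

Let $\Ascr^r(S)$ be the Banach algebra of functions $u$ on $S$, holomorphic in $\mathring S$, for which $u,u',\dots,u^{(r)}$ are continuous on $S$. On $\Gamma$ the derivatives are taken along the curves. The norm $\|u\|_{r,S}$ is the largest of their sup norms. These are exactly the restrictions to $S$ of the $\Cscr^r$ functions on $M$ which are holomorphic in $\mathring S$.

Throughout, $\Lambda$ and $E$ are disjoint closed discrete subsets of $M$. They are finite except in Section \ref{sec:main}.

\begin{definition}
A \emph{null curve on} a set $T\subset M$ is a meromorphic matrix function on a neighborhood of $T$ which, off $E$, is a holomorphic null immersion into $\SL$. If $S$ is admissible, $E\cap bS=\varnothing$, and $r\ge1$, a \emph{generalized null curve of class $\Ascr^r$ on $S$} is a map $F:S\setminus E\to\SL$, meromorphic in $\mathring S$ and of class $\Ascr^r$ away from $E$, such that $\det F'=0$ and $F'\ne0$ on $S\setminus E$.
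\end{definition}

The latter is the pair $(F,f\theta)$ of \cite[Definition 2.2]{AH}, with $f=F'$. In both cases the points of $E$ need not be poles.

We say that $u_n\to u$ \emph{with contact of order $N$} on a finite set $P$ if the differences $u_n-u$ tend to zero in the norm under consideration and are holomorphic with zero $N$-jet at the points of $P$. The functions themselves may have poles in $P$, and $1$-forms are treated by dividing by $\theta$. Multiplying or differentiating such sequences lowers the order of contact by at most a constant which depends only on the pole orders of the limits. For large $N$, convergence near $P$ persists by the maximum principle. In each proof we fix a large $N$, and \emph{high contact} means contact of order $N$ minus such a constant.

We say that $F$ can be \emph{approximated on $T$} by curves of some kind if, for every $k$, a sequence of such curves converges to $F$ uniformly on $T$ with contact of order $k$ on $\Lambda\cup E$. Approximation \emph{in $\Ascr^r(S)$} is defined likewise. Thus approximation always includes interpolation.

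We shall use the following classical facts.

\begin{enumerate}[label=\rm(F\arabic*),leftmargin=*]
\item\label{F1} A continuous function on a Runge compact set $S$ which is holomorphic in $\mathring S$ is a uniform limit of functions in $\Oscr(M)$. If $S$ is also admissible, then $\Oscr(M)$ is dense in $\Ascr^r(S)$ \cite[Theorems 5 and 16]{FFW}. A correction from a fixed finite dimensional subspace of $\Oscr(M)$ adds contact of any order on a finite subset of $\mathring S$.

\item\label{F2} Let $\varnothing\neq K\subset\mathring L$ be Runge compact domains with $L$ connected. Each component of $L\setminus\mathring K$ meets both $bK$ and $bL$, so $L$ is obtained from a collar neighborhood of $K$ by attaching finitely many disjoint bands.

An admissible set $S=K\cup\Gamma$ has a \emph{spine}: a finite graph $G$ which is a deformation retract of $S$, and whose edges are the components of $\Gamma$ and some piecewise smooth arcs lying in $\mathring K$ except for their endpoints. Any finite subset of $K$ can be included among the vertices. If $S$ is Runge, so is $G$.

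\item\label{F3} Let $S$ be Runge and admissible, and let $u$ be meromorphic in $\mathring S$, and of class $\Ascr^r$ without zeros or poles near $bS$. Then $u=ve^g$, where $g\in\Ascr^r(S)$ and $v$ is meromorphic on $M$ without zeros or poles off $S$.

Indeed, by Weierstrass' theorem \cite[Theorem 26.5]{Forster} we may assume that $u$ has no zeros or poles. Its winding numbers define a homomorphism $H_1(S;\Z)\to\Z$, which extends to $H_1(M;\Z)$ by \ref{F2}. Take $v=\exp(2\pi i\int\phi)$, where $\phi$ is a holomorphic $1$-form on $M$ with these periods \cite[Theorem 28.6]{Forster}.

\item\label{F4} If $S$ is Runge and admissible and $A,B\in\Ascr^0(S)$ have no common zeros, then $\lambda A+\mu B$ has no zeros on $S$ for some $\lambda,\mu\in\Oscr(M)$.

Otherwise, by \ref{F1}, $A$ and $B$ lie in the kernel of a character of $\Ascr^0(S)$. This kernel then contains two nearby functions from $\Oscr(M)$. They generate a principal ideal of $\Oscr(M)$, by the theorems of Weierstrass and Mittag-Leffler \cite[\S26]{Forster}. Its generator lies in the kernel and has no zeros on $S$, which is absurd.
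\end{enumerate}

Multiplication on either side by a constant matrix in $\SL$ preserves null curves. In this way any entry can be moved to the position $(1,1)$, up to sign, without changing $|F|$. In the notation \eqref{eq:coord},
\begin{equation}\label{eq:UV}
V(t)[a,x,y]U(s)=[a,x+s,y+t],\qquad
U(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\quad
V(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix}.
\end{equation}
Differentiating \eqref{eq:coord} gives $\det dF=-(da)^2-a^2dx\,dy$. Hence, where $a,x,y$ are finite and $a\neq0$, the map $[a,x,y]$ is a null immersion if and only if
\begin{equation}\label{eq:null}
dx\,dy=-(d(1/a))^2\qquad\text{and}\qquad (dx,dy)\neq(0,0).
\end{equation}

\begin{remark}\label{rem:flat}
A nonflat null curve $F$ on a connected domain has no constant entry, and its forms $dx$ and $dy$ are linearly independent over $\C$. To see this, put $a=F_{11}$. If $a\equiv0$, then $F_{12}F_{21}=-1$ and $dF_{12}\,dF_{21}=0$, so only $F_{22}$ varies. If $a$ is a nonzero constant, then $x$ or $y$ is constant. If $a$ is nonconstant and $dx,dy$ are dependent, then \eqref{eq:null} gives $x=x_0+c/a$ and $y=y_0-1/(ca)$ with constants $x_0,y_0,c$, so $F$ is an affine function of $a$. In each case $F$ is flat.
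\end{remark}

\subsection{Key lemmas}
The following statements correspond to \cite[Lemmas 2.3--2.5]{AH}. In all of them, $L\subset M$ is a connected Runge compact domain.

\begin{lemma}[Approximation]\label{lem:approx}
Let $S\subset L$ be a Runge admissible set with $\Lambda\cup E\subset\mathring S$. Every generalized null curve $F$ of class $\Ascr^r$ on $S$, $r\ge1$, can be approximated in $\Ascr^r(S)$ by nonflat null curves on $L$.
\end{lemma}

\begin{lemma}[Injectivity]\label{lem:emb}
Let $\Lambda\cup E\subset\mathring L$ and let $C\subset\mathring L\setminus E$ be compact. Every nonflat null curve $F$ on $L$ which is injective on $\Lambda$ can be approximated on $L$ by null curves which are injective on $C$.
\end{lemma}

\begin{lemma}[Properness]\label{lem:proper}
Let $\varnothing\ne K\subset\mathring L$ be a Runge compact domain with $\Lambda\cup E\subset\mathring K$, and let $0<\delta<R$. Every null curve $F$ on $K$ with $|F|>\delta$ on $bK$ can be approximated on $K$ by nonflat null curves $\wt F$ on $L$ such that $|\wt F|>\delta$ on $L\setminus\mathring K$ and $|\wt F|>R$ on $bL$.
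\end{lemma}

\section{Approximation by null curves in $\SL$}\label{sec:main}

\noindent
We now state the theorem of Alarc\'on and Hidalgo in full.

\begin{theorem}\label{th:main}
Let $S\subset M$ be a closed set without holes which is a locally finite union of disjoint connected admissible sets $S_j$, and let $\Lambda,E\subset\mathring S$ be disjoint closed discrete subsets of $M$. Let $F:S\setminus E\to\SL$ be a generalized null curve of class $\Ascr^r$, $r\geq1$, on each $S_j$. Given numbers $\varepsilon_j>0$ and a map $k:\Lambda\cup E\to\Z_{\ge0}$, there is a nonflat holomorphic null curve $\wt F:M\setminus E\to\SL$, meromorphic on $M$, with the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{a} $\wt F-F$ is of class $\Ascr^r$ on each $S_j$.
\item\label{b} $\|\wt F-F\|_{r,S_j}<\varepsilon_j$ for each $j$.
\item\label{c} $\wt F-F$ has zero $k(p)$-jet at each $p\in\Lambda\cup E$.
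\item\label{d} If $F$ is injective on $\Lambda$, then $\wt F$ is injective.
\item\label{e} If all points of $E$ are poles of $F$, then $\wt F$ is almost proper (the components of the preimage of a compact set are compact), and therefore complete.
\item\label{f} If $F$ is proper on $S\setminus E$, then $\wt F$ is proper.
\end{enumerate}
\end{theorem}

Theorem \ref{th:sample} is the case where $S$ is a small Runge compact domain containing $K$ in its interior.

\begin{remark}\label{rem:holes}
In \cite{AH}, $S$ is described as a locally connected closed set whose components are Runge admissible sets. Local connectedness means here that the components form a locally finite family. The Runge condition has to be understood for their union, as we have stated it; two concentric circles in $\C\setminus\{0\}$ show that this is not automatic. The proof in \cite{AH} uses it in this form when it takes the sets $M_{n-1}\cup S_n$ to be Runge.

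The condition is also necessary. Suppose that $S$ has a hole $H$, and let $u$ be meromorphic on $M$ with a single pole, lying in $H$. After adding a generic multiple of a holomorphic function without critical points \cite{GN}, $u$ has no critical points on $bS$. Let $E$ be its critical set in $S$ and $F=U(u)$. By the maximum principle, $u$ is not a uniform limit on $bH$ of functions holomorphic near $\overline H$, so \ref{b} fails for small $\varepsilon_j$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:main} assuming Lemmas \ref{lem:approx}, \ref{lem:emb}, and \ref{lem:proper}]
We may assume that $S\ne\varnothing$; otherwise take a coordinate disc with $F=U(z)$. If a locally finite disjoint union of admissible sets has no holes, then neither has any subunion, since a hole of the subunion would contain a hole of the whole. In particular, each $S_j$ is Runge.

Apply Lemma \ref{lem:approx} on each $S_j$. Replace $F$ by the resulting curve and $S_j$ by a thin regular neighborhood, so that the new sets are disjoint and locally finite, their union has no holes, and $\inf_{S_j}|F|$ decreases by less than $1$. Properness of $F$ means that all points of $E$ are poles and that only finitely many of these infima lie below any given bound. So the hypotheses in \ref{d}--\ref{f} are preserved. By the Cauchy estimates, it remains to treat the case where the $S_j$ are compact domains, $F$ is a null curve on $S$, and the norm in \ref{b} is the sup norm.

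There are connected compact domains $M_1\Subset M_2\Subset\cdots$ exhausting $M$ such that $M_1$ meets $S$, $bM_n\cap S=\varnothing$, and $M_n\cup S$ has no holes. Indeed, any compact set lies in a connected compact domain $L$ with $bL\cap S=\varnothing$. Every hole of $L\cup S$ is adjacent to a component of $bL$, so there are finitely many. Fill them in, take the component containing $L$, and add a thin collar.

Put $M_0=\varnothing$ and, for $n\ge1$,
\[
K_n=M_{n-1}\cup(S\cap M_n),\qquad
\delta_n=\tfrac12\min\Big\{n,\ \inf_{S\setminus M_{n-1}}|F|\Big\}>0 .
\]
Then $K_n\subset\mathring M_n$, and both are Runge compact domains. Choose increasing compact sets $C_n\subset\mathring M_n\setminus E$ with union $M\setminus E$. Starting with $\tau_0=1$, we construct null curves $F_n$ on $M_n$ and numbers $0<\tau_n<\tau_{n-1}/2$ such that:
\begin{enumerate}[label=\rm(\roman*)]
\item\label{i1} $|F_n-F_{n-1}|<\tau_{n-1}$ on $M_{n-1}$, and $F_n-F$ is holomorphic with zero $k(p)$-jet at each $p\in(\Lambda\cup E)\cap M_n$.
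\item\label{i2} $|F_n|>\delta_n$ on $M_n\setminus M_{n-1}$, and $|F_n|>n+1$ on $bM_n$.
\item\label{i3} Any map which differs from $F_n$ on $M_n$ by a holomorphic map of norm at most $2\tau_n$ is nonflat, satisfies \ref{b} for all $S_j\subset M_n$, and is an immersion on $C_n$, injective there if $F|_\Lambda$ is injective.
\end{enumerate}
At stage $n$, consider the null curve on $K_n$ which equals $F_{n-1}$ on $M_{n-1}$ and $F$ elsewhere. Its norm exceeds $\delta_n$ on $bK_n$ and is at least $2\delta_n$ on $K_n\setminus M_{n-1}$. Lemma \ref{lem:proper}, followed by Lemma \ref{lem:emb} if $F|_\Lambda$ is injective, gives a curve $F_n$ which satisfies \ref{i1} and \ref{i2} and itself has the properties listed in \ref{i3}. These properties are open, so any small $\tau_n$ will do.

The sequence converges to a meromorphic map $\wt F$ with $|\wt F-F_n|\le2\tau_n<1$ on $M_n$. By \ref{i1} and \ref{i3}, it is a nonflat null curve satisfying \ref{a}--\ref{d}. By \ref{i2},
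\[
|\wt F|>n\ \text{ on } bM_n,\qquad |\wt F|>\delta_n-1\ \text{ on } M_n\setminus M_{n-1}.
\]
If all points of $E$ are poles, the preimage of a compact set is closed in $M$ and misses $bM_n$ for all large $n$. This gives \ref{e}; completeness follows because divergent paths have unbounded images. If $F$ is proper, then also $\delta_n\to\infty$, which gives \ref{f}.
\end{proof}

\section{Periods and the proof of Lemma \ref{lem:approx}}\label{sec:approx}

\noindent
All our period problems are solved by the following lemma.

\begin{lemma}\label{lem:periods}
Let $G\subset M$ be a Runge finite graph with piecewise smooth edges $\gamma_1,\dots,\gamma_m$, and let $0\not\equiv\psi\in\Oscr(M)$. Let $\alpha,\beta$ be $1$-forms along the edges such that $\psi\alpha$ and $\psi\beta$ are nonzero elements of $L^1(\gamma_j)$ for each $j$.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{p1} If $\alpha$ and $\beta$ are linearly independent over $\C$ on each edge, then the map $h\mapsto\big(\int_{\gamma_j}h\alpha,\,-\int_{\gamma_j}h\beta\big)_{j}$ takes $\psi\Oscr(M)$ onto $\C^{2m}$.
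\item\label{p2} With or without independence, if $\alpha_n-\alpha\to0$ and $\beta_n-\beta\to0$ in $L^1(G)$, then there are $h_n\in\psi\Oscr(M)$, tending to $0$ locally uniformly on $M$, such that for all large $n$
\[
\int_{\gamma_j}(e^{h_n}\alpha_n-\alpha)=\int_{\gamma_j}(e^{-h_n}\beta_n-\beta)=0,\qquad j=1,\dots,m.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{p1} Suppose that a linear functional with coefficients $(\lambda_j,\mu_j)_j$ vanishes on the image. The measure on $G$ which equals $\psi(\lambda_j\alpha-\mu_j\beta)$ on $\gamma_j$ annihilates $\Oscr(M)$, so it is zero by \ref{F1}. Hence all $\lambda_j$ and $\mu_j$ vanish.

\ref{p2} Let $\Pi_n(h)\in\C^{2m}$ be the vector of the displayed integrals with $h$ in place of $h_n$. On finite dimensional subspaces of $\psi\Oscr(M)$, the holomorphic maps $\Pi_n$ converge locally uniformly to
\[
\Pi(h)=\Big(\int_{\gamma_j}(e^h-1)\alpha,\ \int_{\gamma_j}(e^{-h}-1)\beta\Big)_j .
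\]
Take a subspace of dimension $2m+1$ which contains no nonzero constant. On it, $0$ is not an isolated zero of $\Pi$. So there are nonconstant $h$ arbitrarily close to $0$ with $\Pi(h)=0$.

For such $h$, the forms $e^h\alpha$ and $e^{-h}\beta$ are independent on every edge. If $\alpha,\beta$ are independent there, this holds because $h$ is small. If they are proportional, it holds because $e^{2h}$ takes each value only finitely often on $G$. By \ref{p1}, $d\Pi_h$ maps some $2m$-dimensional subspace $W$ isomorphically onto $\C^{2m}$. Hence, for large $n$, the map $\Pi_n$ has a zero in $h+W$, and these zeros tend to $h$. Letting $h\to0$ and taking a diagonal sequence completes the proof.
\end{proof}

We shall always take $\psi$ to vanish to the large order $N$ on a given finite set $P$. Part \ref{p2} is used together with the following observation.

\begin{remark}\label{rem:prim}
Let $G$ be a spine of an admissible set $S$, with $P\subset\mathring S$ among its vertices. Suppose that $1$-forms $\phi_n$ tend to $0$ in $\Ascr^{r-1}(S)$ with high contact on $P$, and have zero integral over every edge. Then $\phi_n$ has a primitive on $S$ which vanishes at all vertices, and these primitives tend to $0$ in $\Ascr^r(S)$ with high contact on $P$.
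\end{remark}

The next lemma is proved in Section \ref{sec:entry}.

\begin{lemma}[Prescribed entry]\label{lem:entry}
Let $L$ be a connected Runge compact domain, $T\subset L$ a nonempty Runge compact set containing $\Lambda\cup E$, and $F$ a null curve on $T$. Assume that $F_{11}$ extends to a nonconstant meromorphic function $a$ near $L$ without zeros or poles in $L\setminus T$. Then $F$ can be approximated on a neighborhood of $T$ by null curves $\wt F$ on $L$ with $\wt F_{11}=a$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:approx} assuming Lemma \ref{lem:entry}]
Enlarging $L$ if necessary, add to $S=K\cup\Gamma$ a small disjoint disc carrying a nonflat null curve, such as $[2/z^2,z,-z^3/3]$ near $z=1$. All close approximations will then be nonflat.

Multiplying $F$ by constant matrices, we may assume that $a=F_{11}$ has no zeros on $bS$ and is nonconstant on each component of $K$ and of $\Gamma$. Indeed, the new entry is $w_1Fw_2$ for an arbitrary nonzero row $w_1$ and column $w_2$. Choose $w_2$ so that $Fw_2$ is nonconstant on each of these components. The $\Cscr^1$ map $[Fw_2]:bS\to\mathbb{CP}^1$ has image of measure zero, so almost every $w_1$ works.

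Write $F=[a,x,y]$ and let $P=\Lambda\cup E\cup a^{-1}(0)$, a finite subset of $\mathring S$. By \eqref{eq:null} and Weierstrass' theorem, there is a meromorphic $1$-form $\omega$ on $M$, with zeros and poles only in $P$, such that
\[
dx=A\omega,\qquad dy=B\omega,
\]
where $A,B\in\Ascr^{r-1}(S)$ have no common zeros. In the rest of this proof, all limits are with high contact on $P$.

\smallskip
\noindent\emph{Step 1: The entry.}
Write $a=ve^g$ as in \ref{F3}. Choose $g_n\in\Oscr(M)$ with $g_n\to g$ in $\Ascr^r(S)$ and put $a_n=ve^{g_n}$. These functions are meromorphic on $M$, have no zeros or poles off $P$, and satisfy $a_n^{\pm1}\to a^{\pm1}$ in $\Ascr^r(S)$. Therefore
\[
c_n:=-\big(d(1/a_n)/\omega\big)^2\longrightarrow AB\quad\text{in }\Ascr^{r-1}(S).
\]

\noindent\emph{Step 2: Factorization of $c_n$.}
Choose $A_n,B_n\in\Oscr(M)$ tending to $A,B$ in $\Ascr^{r-1}(S)$, and $\lambda,\mu$ as in \ref{F4}. Then $\ell_n=\lambda A_n+\mu B_n$ tends to a function without zeros on $S$, and $d_n=c_n-A_nB_n$ tends to $0$. For large $n$, the quadratic equation $(A_n+\mu t)(B_n+\lambda t)=c_n$ has the solution
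\[
t_n=\frac{2d_n}{\ell_n\big(1+\sqrt{1+4\lambda\mu d_n/\ell_n^2}\,\big)},
\]
with the principal square root. It is holomorphic near $S$ and tends to $0$ in $\Ascr^{r-1}(S)$. The forms $\alpha_n=(A_n+\mu t_n)\omega$ and $\beta_n=(B_n+\lambda t_n)\omega$ are meromorphic near $S$ and tend to $dx$ and $dy$ in $\Ascr^{r-1}(S)$. Their product is $-(d(1/a_n))^2$, and for large $n$ they have no common zeros on $S\setminus P$.

\smallskip
\noindent\emph{Step 3: Periods.}
Let $G$ be a spine of $S$ with $P$ among its vertices. Since $a$ is nonconstant on each edge, \eqref{eq:null} shows that neither $dx$ nor $dy$ vanishes identically on an edge. Lemma \ref{lem:periods}\ref{p2} and Remark \ref{rem:prim} give $h_n\to0$ and functions $x_n\to x$, $y_n\to y$ in $\Ascr^r(S)$ with
\[
dx_n=e^{h_n}\alpha_n,\qquad dy_n=e^{-h_n}\beta_n .
\]
Being primitives of these forms, $x_n$ and $y_n$ extend meromorphically to a neighborhood of $S$. The maps $F_n=[a_n,x_n,y_n]$ tend to $F$ in $\Ascr^r(S)$. They are holomorphic null immersions on $S\setminus P$ by \eqref{eq:null}, and at the points of $P\setminus E$ by their contact with $F$. Thus they are null curves on $S$. Now apply Lemma \ref{lem:entry} to each $F_n$, with $T=S$, and use the Cauchy estimates.
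\end{proof}

\section{Proof of Lemma \ref{lem:emb}}\label{sec:emb}

\noindent
By Remark \ref{rem:flat}, $F=[a,x,y]$ with $a$ nonconstant and $dx,dy$ independent. Put $Q=\Lambda\cup E$; if this is empty, add a point to $\Lambda$. Let $\psi\in\Oscr(M)$ vanish to a large order on $P=Q\cup(a^{-1}(0)\cap L)$. For $h\in\psi\Oscr(M)$, the forms
\[
(e^h-1)\,dx\qquad\text{and}\qquad(e^{-h}-1)\,dy
\]
are holomorphic near $L$ and vanish to high order on $P$. Denote by $\Pi_\gamma(h)\in\C^2$ their integrals over a path $\gamma$. Let $\Pi=(\Pi_{\gamma_1},\dots,\Pi_{\gamma_m})$, where the paths $\gamma_j$ form a basis of $H_1(L,Q;\C)$.

If $\Pi(h)=0$, the two forms have primitives $\xi_h$ and $\eta_h$ which vanish on $Q$, and we set
\[
F_h=V(\eta_h)\,F\,U(\xi_h)=[a,\,x+\xi_h,\,y+\eta_h].
\]
This is a null curve on $L$. Off $P$ this follows from \eqref{eq:null}, and at the points of $P\setminus E$ it is an immersion because $d\xi_h=d\eta_h=0$ there. As $h\to0$, we have $F_h\to F$ near $L$ with high contact on $Q$.

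Since $F$ is an immersion, the set $\Delta=\{(p,q)\in C\times C: p\ne q,\ F(p)=F(q)\}$ is compact. For the same reason, given a neighborhood $\Omega$ of $\Delta$, all pairs of distinct points of $C$ identified by $F_h$ lie in $\Omega$ when $h$ is small. We may assume that $\Delta\neq\varnothing$.

Let $(p,q)\in\Delta$ and let $\gamma$ be a path in $L$ from $q$ to $p$. As $F|_\Lambda$ is injective, one of $p,q$ is not in $Q$. Hence $\gamma_1,\dots,\gamma_m,\gamma$ are independent in $H_1(L,Q\cup\{p,q\};\C)$. Represent them by combinations of the edges of a spine of $L$ whose vertices include $Q\cup\{p,q\}$. Lemma \ref{lem:periods}\ref{p1} then shows that $(\Pi,\Pi_\gamma)$ has surjective differential at $0$ on some finite dimensional subspace of $\psi\Oscr(M)$. The same subspace serves for nearby pairs. By compactness, one finite dimensional subspace $W$ serves for all of $\Delta$.

Consequently, a small neighborhood $X$ of $0$ in $W\cap\Pi^{-1}(0)$ is a complex manifold, and for a small neighborhood $\Omega$ of $\Delta$ the map
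\[
\Phi:X\times\Omega\to\Omega\times\C^2,\qquad
\Phi(h,p,q)=\big(p,\,q,\,\xi_h(p)-\xi_h(q),\,\eta_h(p)-\eta_h(q)\big)
\]
is a submersion. We have $F_h(p)=F_h(q)$ exactly when $\Phi(h,p,q)$ lies in the analytic set
\[
\Sigma=\{(p,q,s,t)\in\Omega\times\C^2: V(t)F(p)U(s)=F(q)\}.
\]

This set has dimension at most one. Indeed, its equation confines $(p,q)$ to the curve $a(p)=a(q)$. If this common value is nonzero, then $(s,t)$ is determined by \eqref{eq:UV}. It is zero for only finitely many pairs. For those, $F_{12}(p)F_{21}(p)=-1$, and $(s,t)$ lies on the line $sF_{21}(p)+tF_{12}(p)=F_{22}(q)-F_{22}(p)$.

Thus $\Phi^{-1}(\Sigma)$ has codimension at least three in $X\times\Omega$. Since $\dim\Omega=2$, its projection to $X$ has measure zero. For small $h\in X$ outside this projection, $F_h$ is injective on $C$. \qed

\section{Proof of Lemma \ref{lem:proper} assuming Lemma \ref{lem:entry}}\label{sec:proper}

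\noindent
Put $\rho=R$ on $bL$ and $\rho=\delta$ on the rest of $L\setminus\mathring K$. We must achieve $|\wt F|>\rho$. An inequality $|u|>\rho$ on a compact set, with $u$ continuous, holds also nearby and survives small perturbations of $u$.

By Lemma \ref{lem:approx} we may assume that $F$ is a nonflat null curve on $L$, so none of its entries is constant. Divide each circle of $bK$ into at least two closed arcs, and assign to each arc an entry of $F$ whose modulus exceeds $\delta$ on it. Choose the division points so that no entry of $F'$ vanishes at them.

Cut each band in \ref{F2} crosswise, along an arc with both ends on $bL$. These \emph{cuts} open $L\setminus\mathring K$ into annuli, one for each circle of $bK$. Within the annuli, join the division points to $bL$ by disjoint arcs, the \emph{spokes}, which are transverse to the boundary and miss the cuts. Let $S$ be the union of $K$, the cuts, and the spokes. Each component $D$ of $L\setminus S$ meets $bL$, so $S$ is a Runge admissible set. Moreover, $\overline D\cap S$ consists of one of the arcs of $bK$, the two spokes at its ends, and possibly some cuts. We assign to $D$ the entry of that arc and denote it by $F_D$.

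\smallskip
\noindent\emph{First deformation.}
Let $p$ be a division point. The tangent line $t\mapsto F(p)+tF'(p)$ is a null curve in $\SL$, because
\[
\det(F+tF')=\det F+t(\det F)'+t^2\det F'=1 .
\]
On this line, each of the two entries assigned to the arcs at $p$ has modulus at most $\delta$ only for $t$ in a closed round disc, which does not contain $0$. The complement of two such discs in $\C$ is connected. So there is a smooth immersion $t$ of the spoke at $p$ into this complement, with $t(p)=0$ and $t'(p)=1$, ending so far out that all entries of $F(p)+tF'(p)$ have modulus greater than $R$ there.

Redefine $F$ on the spoke as $F(p)+tF'(p)$. On each cut, let $F$ parametrize a segment of such a line on which all entries have modulus greater than $R$. This gives a generalized null curve of class $\Ascr^1$ on $S$. Lemma \ref{lem:approx} approximates it by a nonflat null curve on $L$, again denoted by $F$, such that
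\begin{equation}\label{eq:frontier}
|F_D|>\rho\quad\text{on }\overline D\cap S\quad\text{for every component $D$ of $L\setminus S$.}
\end{equation}

\noindent\emph{Second deformation.}
Fix $D$; we may assume that $F_D=F_{11}=:a$. The frontier $\overline D\cap S$ is a union of disjoint arcs with both ends on $bL$. Remove from $D$ thin relatively open strips along these arcs, on which $|a|>\rho$, and let $Z$ be the compact set that remains. Each strip reaches $bL$, so the disjoint union
\[
T=(L\setminus D)\cup Z
\]
is a Runge compact set. The function $a$ has no zeros or poles in $L\setminus T$, which is the union of the strips.

The first column of $F$ has no zeros, so $|FU(s)|>R$ on $Z$ for a large constant $s$. Apply Lemma \ref{lem:entry} to the null curve on $T$ which equals $F$ near $L\setminus D$ and $FU(s)$ near $Z$; its first entry is $a$. We obtain a null curve $\wt F$ on $L$ which approximates $F$ on $L\setminus D$ and satisfies $|\wt F|>R$ on $Z$. On $\overline D\setminus Z$ we have $|\wt F|\ge|a|>\rho$. Hence $|\wt F|>\rho$ on $\overline D$.

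Repeat this for the components $D$ in turn. The closures of the other components lie in $L\setminus D$. So a close approximation at each step preserves nonflatness, \eqref{eq:frontier}, and the inequalities already obtained. Since the sets $\overline D$ cover $L\setminus\mathring K$, the last curve satisfies the lemma. \qed

\section{Completion of the proofs}\label{sec:entry}

\begin{proof}[Proof of Lemma \ref{lem:entry}]
Write $F=[a,x,y]$ and $P=\Lambda\cup E\cup(a^{-1}(0)\cap L)\subset T$. By \eqref{eq:null}, $dx$ and $dy$ have isolated zeros. Enlarging first $L$ and then $T$ slightly, we may assume that $T\subset\mathring L$ is a Runge compact domain, that $P\subset\mathring T$, and that $dx$ has no zeros on $bT$.

By \ref{F3}, there are $g\in\Ascr^0(T)$ and a meromorphic $1$-form $\alpha$ on $M$, without zeros or poles off $T$, such that $dx=e^g\alpha$ on $T$. Put $\beta=-(d(1/a))^2/\alpha$. Then $dy=e^{-g}\beta$ on $T$, and $\alpha,\beta$ are holomorphic without common zeros on $L\setminus P$.

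The cores of the bands in \ref{F2}, prolonged to $bT$, are finitely many disjoint arcs whose union with $T$ is a Runge admissible set $T'$ and a deformation retract of $L$.

\smallskip
\noindent\emph{Step 1: Extension of $g$.}
Let $\sigma$ be one of these arcs, running from $p$ to $q$. We extend $g$ to the interior of $\sigma$ as a step function such that
\begin{equation}\label{eq:arc}
\int_\sigma e^g\alpha=x(q)-x(p),\qquad \int_\sigma e^{-g}\beta=y(q)-y(p).
\end{equation}
Choose three short disjoint subarcs $I_i$ in the interior of $\sigma$ for which $u_i=\int_{I_i}\alpha$ and $v_i=\int_{I_i}\beta$ are nonzero. Let $g$ be a logarithm of $t_i/u_i$ on $I_i$, with constants $t_i\neq0$ to be found, and $0$ elsewhere. With $c_i=u_iv_i\ne0$, the equations \eqref{eq:arc} take the form
\[
t_1+t_2+t_3=b_1,\qquad \frac{c_1}{t_1}+\frac{c_2}{t_2}+\frac{c_3}{t_3}=b_2
\]
for certain $b_1,b_2\in\C$. Choose $t_3\ne0$ so that $u=b_1-t_3$ and $v=b_2-c_3/t_3$ are nonzero. The quadratic equation $v\,t(u-t)=c_1(u-t)+c_2t$ has a root $t$, which is neither $0$ nor $u$. Then $t_1=t$ and $t_2=u-t$ solve the system.

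\smallskip
\noindent\emph{Step 2: Approximation and periods.}
Make $g$ continuous on $T'$ by linear interpolation on shorter and shorter subarcs, and apply \ref{F1}. This gives functions $g_n\in\Oscr(M)$, uniformly bounded on $T'$, which tend to $g$ almost everywhere on the arcs, and uniformly on $T$ with high contact on $P$.

Let $G$ be a spine of $T'$ with $P$ among its vertices; the arcs $\sigma$ are among its edges. The forms $(e^{g_n}-e^g)\alpha$ and $(e^{-g_n}-e^{-g})\beta$ tend to $0$ in $L^1(G)$. Apply Lemma \ref{lem:periods}\ref{p2} with the limit forms $e^g\alpha$ and $e^{-g}\beta$, and replace $g_n$ by $g_n+h_n$. Both differences then have zero integral over every edge.

By Remark \ref{rem:prim}, $e^{g_n}\alpha$ and $e^{-g_n}\beta$ have primitives $x_n$ and $y_n$ on $T$ such that $x_n-x$ and $y_n-y$ vanish at the vertices and tend to $0$ with high contact on $P$. By \eqref{eq:arc}, their continuations along each arc $\sigma$ agree with the values at its other end. So they extend to single valued primitives on $T'$, and hence to meromorphic primitives near $L$.

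The maps $F_n=[a,x_n,y_n]$ are holomorphic null immersions on $L\setminus P$ by \eqref{eq:null}. They tend to $F$ on $T$ with high contact on $P$, so they are holomorphic immersions at the points of $P\setminus E$ as well. These are the required curves.
\end{proof}

This completes the proofs of Lemmas \ref{lem:approx} and \ref{lem:proper}, and with them that of Theorem \ref{th:main}.

\end{document}
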